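\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\aug}{aug}

\begin{document}

\title[Borel-stable Lines and the Big Cell]{Simple Modules with a Borel-stable Line: A Short Proof via the Big Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

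\begin{abstract}
Let $\bG$ be a connected reductive group over $\Bbbk=\bar{\FF}_p$, and let $\theta$ be an arbitrary character of a Borel subgroup $\bB$. Xiaoyu Chen proved that exactly one irreducible $\Bbbk\bG$-module has a $\bB$-stable line of character $\theta$, and that this module is parabolically induced from a finite-dimensional module of a Levi subgroup. We give a short proof of the full theorem. By translating finitely many elements of $\bG$ into the big cell, we obtain an explicit description of the maximal submodule of $\Bbbk\bG\otimes_{\Bbbk\bB}\theta$. The statement on parabolic induction then follows from the linear independence of the additive translates of suitable characters of $\Bbbk^*$.
\end{abstract}

\maketitle

\section*{Introduction}
The irreducible rational modules of a connected reductive group $\bG$ are classified by the characters through which a Borel subgroup $\bB$ acts on their highest weight lines. One may ask how much of this survives when $\bG$ is regarded as an abstract group. In finite dimension the answer is due to Borel and Tits \cite[Theorem 10.3]{BT}: the irreducible modules are built from rational ones by tensor products and twists by field homomorphisms.

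For groups over $\Bbbk=\bar{\FF}_p$, Xi \cite{Xi} began the study of the infinite-dimensional modules $\MM(\theta)=\Bbbk\bG\otimes_{\Bbbk\bB}\theta$ and of their analogues over other coefficient fields. Chen and Dong \cite{CD} found the composition factors in cross characteristic, and in defining characteristic when $\theta$ is rational and antidominant. Over more general fields, Putman and Snowden \cite{PS} proved that the Steinberg module is irreducible whenever the ground field is infinite, and Dong \cite{D} decomposed the permutation module on $\bG/\bB$ for every algebraically closed ground field.

Arbitrary characters $\theta:\bB\to\Bbbk^*$ were treated by Chen \cite{C}, whose theorem has three parts. First, $\MM(\theta)$ has a unique maximal submodule, and the simple quotients $\LL(\theta)$ list the irreducible modules with a $\bB$-stable line without repetition \cite[3.11, 3.12]{C}. Second, $\LL(\theta)$ is parabolically induced from a finite-dimensional irreducible module of a Levi subgroup, namely the one whose simple roots are those $\alpha_i$ for which $\theta\circ\alpha_i^\vee$ is a pointwise product of automorphisms of $\Bbbk$ \cite[4.5, 4.6]{C}. Third, if the derived group is simply connected, the inducing module is a twisted tensor product of $p$-restricted modules \cite[4.3, 4.7]{C}. The proof in \cite{C}, the only one we know of, passes through the finite groups $\bG(\FF_q)$. It uses the heads and socles of their principal series, idempotents in the associated Hecke algebras, and several inductions on the Weyl group with commutator calculations for sums over root subgroups.

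We prove all three parts without these tools. Extend $\theta$ to the big cell $\bU^-\bB$ by $f_\theta(ub)=\theta(b)$. If $v$ spans the $\bB$-stable line of $\LL(\theta)$, we show that
\[
\sum_j a_jh_jv=0\quad\Longleftrightarrow\quad\sum_j a_jf_\theta(gh_j)=0\ \text{ for generic }g\in\bG .
\]
The proof takes a few lines and gives the uniqueness of the maximal submodule at the same time. When $g$ moves along a suitable affine line, the terms $f_\theta(gh_j)$ become multiples of additive translates of $\theta\circ\alpha_i^\vee$. Such translates are linearly independent unless $\theta\circ\alpha_i^\vee$ is a product of automorphisms. This confines every minimal relation among the vectors $hv$ to a single coset of a parabolic subgroup, and so $\LL(\theta)$ is induced.

Several ingredients come from earlier work. The function $f_\theta$ is familiar from the construction of irreducible rational modules (cf.\ \cite[II.2]{Jan}). Showing that a vector generates a module by moving it to an element of nonzero augmentation in the group algebra of a unipotent group is the strategy of \cite{PS}. Our argument for the uniqueness of the stable line is modelled on the classical one for finite groups (cf.\ \cite{Cur}). The criterion in terms of digit sums, and its link with binomial coefficients, are due to Chen \cite[2.3, 2.4, 3.2]{C}; we give shorter proofs of what we need. Proposition \ref{finite} and Corollary \ref{BTcor} follow the corresponding arguments of \cite{C}. What we add is the criterion displayed above and its use in Theorem \ref{induced}.

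Section 1 fixes notation and states the standard facts that we quote. Section 2 contains four elementary lemmas. The classification is proved in Section 3 (Theorem \ref{head}, Corollary \ref{line}) and the construction in Section 4 (Proposition \ref{finite}, Theorem \ref{induced}).

\section{Reductive Groups and Their Modules}
The structure theory used here can be found in \cite{Sp} and \cite[II.1]{Jan}.

\subsection{The big cell and abstract modules}
Throughout, $\Bbbk=\bar{\FF}_p$ and $\bG$ is a connected reductive group over $\Bbbk$, identified with its group of $\Bbbk$-points. Modules and characters are over $\Bbbk$, and are not assumed rational unless we say so. Fix any Borel subgroup $\bB=\bT\ltimes\bU$, where $\bT$ is a maximal torus and $\bU$ is the unipotent radical. Let $\bU^-$ be the unipotent radical of the opposite Borel subgroup. Multiplication identifies the variety $\bU^-\times\bB$ with the \emph{big cell} $\Omega=\bU^-\bB$, which is Zariski open in $\bG$. As $\bG$ is irreducible, a finite intersection of nonempty open subsets is nonempty. In particular, for $h_1,\dots,h_m\in\bG$, the set
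\[
\Omega(h_1,\dots,h_m)=\{g\in\bG\mid gh_1,\dots,gh_m\in\Omega\}
\]
is open and nonempty.

Let $\alpha_i$ $(i\in I)$ be the simple roots. For each $i$ choose a homomorphism $\varphi_i:SL_2(\Bbbk)\to\bG$ which maps the upper and lower unitriangular groups isomorphically onto the root subgroups $\bU_{\alpha_i}$ and $\bU_{-\alpha_i}$, and sends $\operatorname{diag}(t,t^{-1})$ to $\alpha_i^\vee(t)$. For $t\in\Bbbk$ put
\[
y_i(t)=\varphi_i\begin{pmatrix}1&0\\ t&1\end{pmatrix},\qquad
s_i(t)=\varphi_i\begin{pmatrix}t&1\\ -1&0\end{pmatrix}.
\]
We have $\bU^-=\bV_i\rtimes\bU_{-\alpha_i}$, where $\bV_i$ is generated by the other negative root subgroups and is normalized by the image of $\varphi_i$. Thus each $g\in\Omega$ has a unique expression
\begin{equation}\label{coord}
g=u\,y_i(c_i(g))\,b,\qquad u\in\bV_i,\quad c_i(g)\in\Bbbk,\quad b\in\bB,
\end{equation}
and $c_i$ is a regular function on $\Omega$.

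The abstract subgroups of $\bG$ containing $\bB$ are exactly the standard parabolic subgroups $\bP_J$ $(J\subset I)$, and $y_i(1)\in\bP_J$ if and only if $i\in J$. We write $\bP_J=\bL_J\ltimes\bU_J$ for the Levi decomposition with $\bT\subset\bL_J$. If the derived group $\cD\bG$ is simply connected, then so is $\cD\bL_J$.

Since $\bU$ and $\bU^-$ embed in groups of unitriangular matrices over $\bar{\FF}_p$, their finitely generated subgroups are finite $p$-groups. Let $\aug:\Bbbk\bU^-\to\Bbbk$ be the augmentation, that is, the sum of the coefficients.

\begin{Lem}\label{pgroup}
{\rm(i)} A nonzero module for a finite $p$-group has a nonzero fixed vector.

{\rm(ii)} Every $z\in\Bbbk\bU^-$ with $\aug(z)\neq0$ is invertible.
\end{Lem}
\begin{proof}
Both follow from the nilpotence of the augmentation ideal of a finite $p$-group in characteristic $p$. For (ii), use the group generated by the support of $z$.
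\end{proof}

A character $\theta:\bB\to\Bbbk^*$ is trivial on $\bU$, because $\Bbbk^*$ has no element of order $p$. We therefore identify characters of $\bB$ and of $\bT$. Put
\[
\theta_i=\theta\circ\alpha_i^\vee:\Bbbk^*\to\Bbbk^*,\qquad \MM(\theta)=\Bbbk\bG\otimes_{\Bbbk\bB}\theta,\qquad \mathbf{1}_\theta=1\otimes1 .
\]
Define $f_\theta:\bG\to\Bbbk$ by $f_\theta(ub)=\theta(b)$ for $u\in\bU^-$, $b\in\bB$, and by $f_\theta=0$ outside $\Omega$. Since $f_\theta(gb)=f_\theta(g)\theta(b)$, there is a linear form $\epsilon$ on $\MM(\theta)$ with $\epsilon(g\mathbf{1}_\theta)=f_\theta(g)$ for all $g\in\bG$.

\begin{Ex}
For $SL_n(\Bbbk)$ with the usual choices, $\Omega$ is the set where the leading principal minors $\Delta_1,\dots,\Delta_{n-1}$ are nonzero. On this set $f_\theta=\prod_i\theta_i\circ\Delta_i$ and $c_i=\Delta_i'/\Delta_i$, where $\Delta_i'$ is the minor with rows $1,\dots,i-1,i+1$ and columns $1,\dots,i$.
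\end{Ex}

\subsection{Rational modules and their twists}
Let $\GG=\operatorname{Gal}(\Bbbk/\FF_p)$, a compact group, and let $F\in\GG$ be the map $t\mapsto t^p$. For a finite-dimensional module $V$ and $\omega\in\GG$, the twist $V^\omega$ is obtained by applying $\omega$ to the entries of the representing matrices.

Suppose that $\bG$ is semisimple and simply connected, and give it its split $\FF_p$-structure. The irreducible rational module $L(\lambda)$ of dominant highest weight $\lambda$ is finite-dimensional and defined over $\FF_p$. One calls $\lambda$ \emph{$p$-restricted} if $0\le\langle\lambda,\alpha_i^\vee\rangle<p$ for all $i$. Steinberg's tensor product and restriction theorems combine to give the following.

\begin{Thm}[\cite{St}]\label{steinberg}
Let $\bG$ be semisimple and simply connected. If $\lambda_0,\dots,\lambda_{n-1}$ are $p$-restricted, then $\bigotimes_{e=0}^{n-1}L(\lambda_e)^{F^e}$ is an irreducible $\Bbbk\bG(\FF_{p^n})$-module.
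\end{Thm}

We use this only to identify the inducing module with a tensor product. The classification, the induction formula and the finiteness of dimension do not depend on it.

\section{Key Lemmas}
Let $\cX_0$ be the set of characters of $\Bbbk^*$ of the form
\[
t\mapsto\omega_1(t)\cdots\omega_d(t),\qquad d\ge0,\quad\omega_1,\dots,\omega_d\in\GG .
\]
Repetitions are allowed, and $d=0$ gives the trivial character. Write $\sigma(m)$ for the sum of the base $p$ digits of $m$. The first lemma shows that $\cX_0$ is the set denoted in the same way in \cite{C}. Only its ``if'' part is used later.

\begin{Lem}\label{digits}
Let $\chi$ be a character of $\Bbbk^*$, and define $0\le m_n<p^{n!}-1$ by $\chi(t)=t^{m_n}$ for $t\in\FF_{p^{n!}}^*$. Then $\chi\in\cX_0$ if and only if the sequence $\sigma(m_n)$ is bounded.
\end{Lem}
\begin{proof}
If the sequence is bounded, it takes some value $d$ for infinitely many $n$. For these $n$, the integer $m_n$ is a sum of $d$ powers of $p$. Hence the tuples $(\omega_1,\dots,\omega_d)$ whose pointwise product agrees with $\chi$ on $\FF_{p^{n!}}^*$ form a nonempty closed subset of $\GG^d$. These subsets decrease with $n$, so by compactness they have a common point, and $\chi\in\cX_0$.

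Conversely, let $\chi$ be a product of $d$ automorphisms. Modulo $p^{n!}-1$, the integer $m_n$ is then a sum of $d$ powers $p^e$ with $0\le e<n!$. In a shortest such sum no power occurs $p$ times, so this sum is the base $p$ expansion of $m_n$. Thus $\sigma(m_n)\le d$.
\end{proof}

\begin{Lem}\label{indep}
Let $\chi\notin\cX_0$ be a character of $\Bbbk^*$, let $C\subset\Bbbk$ be finite, and let $a_c\in\Bbbk$ $(c\in C)$. If
\[
\sum_{c\in C}a_c\,\chi(t+c)=0\quad\text{for all }t\in\Bbbk\setminus(-C),
\]
then every $a_c$ is zero.
\end{Lem}
\begin{proof}
Suppose not. Put $\chi(0)=0$, and choose a finite field $\FF_q\supset C$ such that $\chi$ is nontrivial on $\FF_q^*$. Consider the functions $a:\FF_q\to\Bbbk$ satisfying $\sum_{c\in\FF_q}a(c)\chi(t+c)=0$ for all $t\notin\FF_q$. They form a nonzero vector space, stable under translation by the $p$-group $\FF_q$. By Lemma \ref{pgroup}(i) it contains the constants. Therefore
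\begin{equation}\label{zerosum}
\sum_{c\in\FF_q}\chi(t+c)=0
\end{equation}
for $t\notin\FF_q$. This also holds for $t\in\FF_q$, since $\chi$ is nontrivial on $\FF_q^*$.

Take any $n$ with $\FF_q\subset\FF_{p^{n!}}$ and let $m=m_n$ be as in Lemma \ref{digits}. Then $m>0$, so $\chi(t)=t^m$ on all of $\FF_{p^{n!}}$. By \eqref{zerosum}, the polynomial
\[
\sum_{c\in\FF_q}(X+c)^m=\sum_{r=0}^m\binom mr\Big(\sum_{c\in\FF_q}c^r\Big)X^{m-r}
\]
has at least $p^{n!}>m$ roots, so it is zero. If $r$ is a positive multiple of $q-1$, then $\sum_cc^r=-1$, and hence $p$ divides $\binom mr$.

Use the base $p$ expansion to write $m$ as a sum of $\sigma(m)$ powers of $p$. If $\sigma(m)\ge q-1$, two of the $\sigma(m)+1$ partial sums, counting the empty one, are congruent modulo $q-1$. Their difference $r$ is a positive multiple of $q-1$, and no digit of $r$ exceeds the corresponding digit of $m$. By Lucas' theorem, $\binom mr$ is congruent modulo $p$ to the product of the binomial coefficients of the digits, so $p\nmid\binom mr$, which is impossible. Thus $\sigma(m_n)<q-1$ for all large $n$. Lemma \ref{digits} now gives $\chi\in\cX_0$, a contradiction.
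\end{proof}

The other two lemmas concern the coordinates $c_i$.

\begin{Lem}\label{rankone}
Let $g\in\Omega$, $i\in I$ and $t\in\Bbbk$ with $t+c_i(g)\ne0$. Then $s_i(t)g\in\Omega$ and
\[
f_\theta(s_i(t)g)=f_\theta(g)\,\theta_i(t+c_i(g)).
\]
\end{Lem}
\begin{proof}
Write $g=u\,y_i(c)\,b$ as in \eqref{coord} and put $z=t+c$. We have
\[
\begin{pmatrix}t&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\c&1\end{pmatrix}
=\begin{pmatrix}1&0\\-z^{-1}&1\end{pmatrix}\begin{pmatrix}z&1\\0&z^{-1}\end{pmatrix}.
\]
Since $s_i(t)$ normalizes $\bV_i$, applying $\varphi_i$ gives $s_i(t)g\in\bU^-\alpha_i^\vee(z)\,\bU\,b$.
\end{proof}

We regard $c_i$ as an element of the function field $\Bbbk(\bG)$, on which $\bG$ acts by $(h\cdot\phi)(g)=\phi(gh)$.

\begin{Lem}\label{separate}
Let $J\subset I$ and $h,h'\in\bG$. If $h\bP_J\ne h'\bP_J$, then $h\cdot c_i\neq h'\cdot c_i$ for some $i\in I\setminus J$.
\end{Lem}
\begin{proof}
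The common stabilizer of the $c_i$ with $i\notin J$ contains $\bB$, so it is some $\bP_K$. The functions $c_i$ and $y_i(1)\cdot c_i$ are regular at the identity, where they take the values $0$ and $1$. Hence $y_i(1)\notin\bP_K$ for $i\notin J$. Thus $K\subset J$, and $h^{-1}h'\notin\bP_K$.
\end{proof}

\section{Classification of the simple modules}
We first determine the maximal submodule of $\MM(\theta)$.

\begin{Thm}\label{head}
For every character $\theta$ of $\bB$, the module $\MM(\theta)$ has a unique maximal submodule. Let $\LL(\theta)$ be the quotient and $v$ the image of $\mathbf{1}_\theta$. For $a_1,\dots,a_m\in\Bbbk$ and $h_1,\dots,h_m\in\bG$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sum_ja_jh_jv=0$;
\item[(ii)] $\sum_ja_jf_\theta(gh_j)=0$ for all $g\in\Omega(h_1,\dots,h_m)$;
\item[(iii)] $\sum_ja_jf_\theta(gh_j)=0$ for all $g$ in some nonempty open subset of $\bG$.
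\end{enumerate}
\end{Thm}
\begin{proof}
Let $R$ be the set of $x\in\MM(\theta)$ such that $g\mapsto\epsilon(gx)$ vanishes on some nonempty open subset of $\bG$. Finite intersections and right translates of nonempty open sets are nonempty and open, so $R$ is a submodule. It does not contain $\mathbf{1}_\theta$, because $f_\theta$ has no zero on the dense set $\Omega$.

Suppose that $x=\sum_ja_jh_j\mathbf{1}_\theta$ lies in a proper submodule $N$. For $g\in\Omega(h_1,\dots,h_m)$, write $gh_j=u_jb_j$ with $u_j\in\bU^-$ and $b_j\in\bB$. Then $gx=z\mathbf{1}_\theta$, where
\[
z=\sum_ja_j\theta(b_j)u_j\in\Bbbk\bU^-,\qquad \aug(z)=\sum_ja_jf_\theta(gh_j)=\epsilon(gx).
\]
As $\mathbf{1}_\theta\notin N$, the element $z$ is not invertible. So $\aug(z)=0$ by Lemma \ref{pgroup}(ii). Thus (ii) holds for $x$, and $x\in R$.

Hence $R$ contains every proper submodule and is the unique maximal one. Taking $N=R$ gives (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) is the definition of $R$.
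\end{proof}

\begin{Cor}\label{line}
Every irreducible $\Bbbk\bG$-module with a $\bB$-stable line of character $\theta$ is isomorphic to $\LL(\theta)$. The only $\bB$-stable line in $\LL(\theta)$ is $\Bbbk v$. In particular, $\LL(\theta)\simeq\LL(\theta')$ only if $\theta=\theta'$.
\end{Cor}
\begin{proof}
Such a module is a simple quotient of $\MM(\theta)$, which proves the first assertion.

An element of $\Bbbk\bU^-$ that kills $v$ is not invertible, so it has augmentation zero. Therefore $\ell(zv)=\aug(z)$ defines a linear form on $A=\Bbbk\bU^-v$. The space $A$ is stable under $\bU^-$ and $\bT$, and
\begin{equation}\label{ell}
\ell(zw)=\aug(z)\ell(w),\quad \ell(tw)=\theta(t)\ell(w)\qquad(z\in\Bbbk\bU^-,\ t\in\bT,\ w\in A).
\end{equation}

Let $v'=\sum_ja_jh_jv$ span a $\bB$-stable line, of character $\theta'$. Choose $g\in\Omega(1,h_1,\dots,h_m)$ and write $g=ub$ with $u\in\bU^-$, $b\in\bB$. Then $\theta'(b)uv'=gv'\in A$, so $v'\in A$. Since $v'$ also generates $\LL(\theta)$, the same argument gives $v\in\Bbbk\bU^-v'$. As $\ell(v)=1$, it follows from \eqref{ell} that $\ell(v')\ne0$, and then that $\theta'=\theta$. If $v'-\ell(v')v$ were nonzero, it would span a $\bB$-stable line on which $\ell$ vanishes, and we have just excluded this. Hence $v'\in\Bbbk v$.
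\end{proof}

\section{Construction of the simple modules}
We start with the finite-dimensional modules. Let $\widetilde{\bG}$ be the simply connected cover of $\cD\bG$, let $\pi:\widetilde{\bG}\to\bG$ be the natural map, and let $\widetilde{\bT}\subset\widetilde{\bB}$ be the inverse images of $\bT\subset\bB$. We have $\bG=Z\,\pi(\widetilde{\bG})$, where the centre $Z\subset\bT$ acts on each $\MM(\theta)$ by scalars. So $\LL(\theta)$ stays irreducible under $\widetilde{\bG}$, and Corollary \ref{line} for $\widetilde{\bG}$ gives
\begin{equation}\label{pullback}
\pi^*\LL(\theta)\simeq\LL(\theta\circ\pi)\qquad\text{for every }\theta .
\end{equation}

\begin{Prop}\label{finite}
Suppose that $\theta_i\in\cX_0$ for all $i\in I$. Then $\dim\LL(\theta)<\infty$, and there are distinct $\omega_1,\dots,\omega_l\in\GG$ and $p$-restricted weights $\lambda_1,\dots,\lambda_l$ of $\widetilde{\bT}$ such that
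\[
\pi^*\LL(\theta)\simeq L(\lambda_1)^{\omega_1}\otimes\cdots\otimes L(\lambda_l)^{\omega_l}.
\]
If $\cD\bG$ is simply connected, then $\LL(\theta)\simeq\bigotimes_j\LL(\mu_j)^{\omega_j}$ for characters $\mu_j$ of $\bT$ such that $\LL(\mu_j)$ restricts to $L(\lambda_j)$ on $\cD\bG$.
\end{Prop}
\begin{proof}
Write each $\theta_i$ as a product of as few automorphisms as possible. No factor $\omega$ occurs $p$ times, since $t\mapsto\omega(t)^p$ is again an automorphism. Hence there are distinct $\omega_1,\dots,\omega_l\in\GG$, with $l\ge1$, and integers $0\le n_{ij}<p$ such that $\theta_i(t)=\prod_j\omega_j(t)^{n_{ij}}$ for all $i$. Define $\lambda_j$ by $\langle\lambda_j,\alpha_i^\vee\rangle=n_{ij}$. The images of the simple coroots generate $\widetilde{\bT}$, so $\theta\circ\pi=\prod_j\omega_j\circ\lambda_j$. In $V=\bigotimes_jL(\lambda_j)^{\omega_j}$, the product of the highest weight vectors thus spans a $\widetilde{\bB}$-stable line of character $\theta\circ\pi$. By Theorem \ref{head} and \eqref{pullback}, $\pi^*\LL(\theta)$ is a subquotient of $V$, and so it is finite-dimensional.

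Choose $n$ such that the $\omega_j$ have distinct restrictions to $\FF_{p^n}$, say $F^{e_j}$ with $0\le e_j<n$. On $\widetilde{\bG}(\FF_{p^n})$ the module $V$ agrees with $\bigotimes_jL(\lambda_j)^{F^{e_j}}$. This is irreducible by Theorem \ref{steinberg}, with the remaining weights taken to be zero. Hence $\pi^*\LL(\theta)\simeq V$.

Finally, suppose that $\widetilde{\bG}=\cD\bG$. Extend $\lambda_2,\dots,\lambda_l$ from the subtorus $\widetilde{\bT}$ to characters $\mu_2,\dots,\mu_l$ of $\bT$, and define $\mu_1$ by $\theta=\prod_j\omega_j\circ\mu_j$. Then $\mu_1$ extends $\lambda_1$. By \eqref{pullback} and Corollary \ref{line}, $\LL(\mu_j)$ restricts to $L(\lambda_j)$. So $\bigotimes_j\LL(\mu_j)^{\omega_j}$ restricts to $V$ and is irreducible. It has a $\bB$-stable line of character $\theta$, and is therefore $\LL(\theta)$.
\end{proof}

For $J\subset I$, let $\LL_J(\theta)$ be the irreducible module that Theorem \ref{head} attaches to the group $\bL_J$, its Borel subgroup $\bB\cap\bL_J$ and the character $\theta$. We let $\bP_J$ act on it through $\bL_J$.

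\begin{Thm}\label{induced}
Let $\theta$ be any character of $\bB$ and put $J=\{i\in I\mid\theta_i\in\cX_0\}$. Then $\LL_J(\theta)$ is finite-dimensional and
\[
\LL(\theta)\simeq\Bbbk\bG\otimes_{\Bbbk\bP_J}\LL_J(\theta).
\]
\end{Thm}
\begin{proof}
The first assertion is Proposition \ref{finite} for $\bL_J$. Put $E=\Bbbk\bP_Jv\subset\LL(\theta)$. We claim that the natural surjection $\Bbbk\bG\otimes_{\Bbbk\bP_J}E\to\LL(\theta)$ is injective.

Choose a basis of $E$ consisting of vectors $hv$ with $h\in\bP_J$, and translate it by a set of representatives for $\bG/\bP_J$. We must show that the resulting family in $\LL(\theta)$ is linearly independent. If it is not, take a nontrivial relation
\begin{equation}\label{relation}
\sum_{j=1}^ma_jh_jv=0
\end{equation}
among its members with $m$ minimal, so that every $a_j\neq0$. The members belonging to one coset are independent, so the $h_j$ do not all lie in $h_1\bP_J$. By Lemma \ref{separate} there is an $i\notin J$ for which
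\[
S=\{j\mid h_j\cdot c_i=h_1\cdot c_i\}
\]
is a proper subset of $\{1,\dots,m\}$. It contains $1$. Since $\bG$ is irreducible, the open set
\[
O=\{g\in\Omega(h_1,\dots,h_m)\mid c_i(gh_j)\ne c_i(gh_1)\text{ for all }j\notin S\}
\]
is nonempty.

Fix $g\in O$, and let $t\in\Bbbk$ be different from all the $-c_i(gh_j)$. By Lemma \ref{rankone} we have $s_i(t)g\in\Omega(h_1,\dots,h_m)$. That lemma and the implication (i)$\Rightarrow$(ii) of Theorem \ref{head} give
\[
0=\sum_{j=1}^ma_jf_\theta(s_i(t)gh_j)=\sum_{j=1}^ma_jf_\theta(gh_j)\,\theta_i\big(t+c_i(gh_j)\big).
\]
Collect the terms according to the value of $c_i(gh_j)$. Since $\theta_i\notin\cX_0$, Lemma \ref{indep} shows that each of the resulting coefficients is zero. For the value $c_i(gh_1)$ this says that
\[
\sum_{j\in S}a_jf_\theta(gh_j)=0 .
\]
As this holds for every $g\in O$, the implication (iii)$\Rightarrow$(i) of Theorem \ref{head} gives $\sum_{j\in S}a_jh_jv=0$. This relation is nontrivial and shorter than \eqref{relation}, a contradiction. The claim follows.

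A nonzero proper $\bP_J$-submodule of $E$ would now induce to a nonzero proper submodule of $\LL(\theta)$, so $E$ is irreducible. The normal subgroup $\bU_J$ of $\bP_J$ fixes $v$, and hence acts trivially on $E$. Thus $E\simeq\LL_J(\theta)$ by Corollary \ref{line} for $\bL_J$.
\end{proof}

\begin{Cor}\label{size}
The module $\LL(\theta)$ is finite-dimensional exactly when all the $\theta_i$ lie in $\cX_0$. If $\cD\bG$ is simply connected, then every $\LL(\theta)$ is parabolically induced from a tensor product $\bigotimes_j\LL_J(\mu_j)^{\omega_j}$, where the $\omega_j\in\GG$ are distinct and each $\LL_J(\mu_j)$ restricts to an irreducible rational $\cD\bL_J$-module with $p$-restricted highest weight.
\end{Cor}
\begin{proof}
The first assertion follows from Theorem \ref{induced}, because $\bG/\bP_J$ is infinite for $J\ne I$. For the second, apply the last part of Proposition \ref{finite} to $\bL_J$.
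\end{proof}

As in \cite{C}, a special case of \cite[Theorem 10.3]{BT} follows.

\begin{Cor}\label{BTcor}
If $\bG$ is semisimple and simply connected, every finite-dimensional irreducible $\Bbbk\bG$-module $V$ is isomorphic to some $\bigotimes_jL(\lambda_j)^{\omega_j}$ with $p$-restricted $\lambda_j$ and distinct $\omega_j\in\GG$.
\end{Cor}
\begin{proof}
Choose a finite subgroup $H\subset\bU$ with $\dim V^H$ minimal. Any $u\in\bU$ generates a finite group together with $H$, so it fixes $V^H$ pointwise. Hence $V^{\bU}=V^H$, which is nonzero by Lemma \ref{pgroup}(i). The commutative group $\bT$ has a common eigenvector in $V^{\bU}$. Thus $V$ has a $\bB$-stable line, and $V\simeq\LL(\theta)$ for some $\theta$. Now apply Corollary \ref{size} and Proposition \ref{finite}.
\end{proof}

\end{document}
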